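\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\La}[2]{\Lambda^{#1}{}_{#2}}
\newcommand{\Ga}[2]{\Gamma^{#1}{}_{#2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{C}_{\Theta}}
\title{Quantum Symmetry of Noncommutative Space-Time - maximal version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The largest quantum group which acts affinely on canonical noncommutative space-time and preserves the wave equation is constructed. In four dimensions it has fifteen parameters and no universal $R$-matrix. It contains the twisted Poincar\'e group, which is shown to be the full quantum symmetry of the Klein--Gordon operator.
\end{abstract}

\newpage

In ref.~\cite{KM} Kosi\'nski and Ma\'slanka wrote down the global form of the twisted Poincar\'e symmetry \cite{CKNT} of the space-time
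\begin{equation}
[x^{\mu},x^{\nu}]=i\Theta^{\mu\nu}, \label{moyal}
\end{equation}
with $\Theta$ constant, real and antisymmetric. The same quantum group had been obtained by Oeckl \cite{Oe}, and it belongs to the family of quantum Poincar\'e groups studied in \cite{PW}. Later, other deformations led to other space-times \cite{LW,Me}, and the original twist was applied to the Weyl and conformal algebras \cite{Mat}. In all these works a classical group is chosen first and then deformed. For the wave equation on (\ref{moyal}) this method gives the twisted Weyl group, which has eleven parameters in four dimensions. Special conformal transformations of $x$ preserve the equation only if the field carries a conformal weight, and then they do not respect the product of fields.

One can instead fix the space-time and the field equation and ask, in the spirit of Manin \cite{Man}, for the largest Hopf algebra which respects both. The closest results known to us are negative. A Hopf algebra which coacts linearly and inner-faithfully on commuting coordinates and preserves a nondegenerate bilinear form is commutative \cite{EGMW}. So is a compact quantum group acting faithfully and isometrically on a compact connected Riemannian manifold \cite{GJ}. One might therefore expect that there is nothing beyond the twisted classical symmetry. In this note we show that the expectation is correct for the Klein--Gordon operator but fails for the massless wave equation, even at $\Theta=0$, and we determine exactly by how much it fails.

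We work over $\mathbb{C}$, in any dimension $n\geq3$. Indices are moved with the diagonal Minkowski metric $\eta$. Let $\A$ be the algebra generated by self-adjoint $x^\mu$ obeying (\ref{moyal}), let $\partial_\mu$ be the derivations with $\partial_\mu x^\nu=\delta^\nu_\mu$, and put
\begin{equation}
\Box=\partial_\mu\partial^\mu,\qquad \E_k=\ker\Box^{k+1},\qquad \E_{-1}=0 .
\end{equation}
Weyl ordering identifies $\A$ with the space of ordinary polynomials, and it respects degrees, derivatives and powers of linear forms. In particular the space $\E_0$ of \emph{solutions} of the wave equation is spanned by the powers $(p\cdot x)^k$ with $p$ a complex null vector. A coaction $\delta:\A\to H\otimes\A$ of a Hopf algebra $H$ is always meant to be an algebra homomorphism. It \emph{preserves} a subspace $V$ if $\delta(V)\subset H\otimes V$, and it is \emph{affine} if, as in \cite{KM},
\begin{equation}
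\delta(x^\mu)=\La{\mu}{\rho}\otimes x^\rho+a^\mu\otimes1,\qquad \La{\mu}{\rho},\,a^\mu\in H . \label{coact}
\end{equation}
No commutation relations in $H$ are assumed. We shall prove three statements.

\medskip\noindent
(I) \emph{Eqs.~(\ref{alg})--(\ref{star}) below define a $*$-Hopf algebra $\CT$ with $(n+1)(n+2)/2$ independent parameters. It has no nonzero nilpotent elements and no universal $R$-matrix. It coacts on $\A$ by (\ref{coact}) and preserves every $\E_k$. The twisted Poincar\'e group is its quotient by one relation, $\Omega=1$.}

\medskip\noindent
(II) \emph{Let a Hopf algebra $H$ coact on $\A$ and preserve $\E_0$. Assume any one of the following:}
\begin{itemize}
\item[(a)] \emph{the coaction is affine;}
\item[(b)] \emph{the coaction preserves $\E_1$ as well;}
\item[(c)] \emph{$H$ has no nonzero nilpotent elements;}
\item[(d)] \emph{$H$ is a $*$-Hopf algebra in which $h^*h=0$ implies $h=0$, and $\delta$ is a $*$-map.}
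\end{itemize}
\emph{Then the coaction factors through $\CT$, that is, it is obtained from the coaction of $\CT$ by a unique Hopf algebra map $\CT\to H$.}

\medskip\noindent
(III) \emph{A coaction of an arbitrary Hopf algebra on $\A$ commutes with $\Box+m^2$ if and only if it factors through the twisted Poincar\'e group.}

\medskip\noindent
The condition on $H$ in (d) holds whenever $H$ has a faithful $*$-representation by operators, bounded or not, on a pre-Hilbert space.

We begin with case (a) of (II), because it produces the relations. Omitting tensor signs, write $X^\mu=\delta(x^\mu)=\La{\mu}{\rho}x^\rho+a^\mu$. The axioms of a coaction give
\begin{equation}
\Delta\La{\mu}{\nu}=\La{\mu}{\alpha}\otimes\La{\alpha}{\nu},\qquad
\Delta a^\mu=\La{\mu}{\alpha}\otimes a^\alpha+a^\mu\otimes1,
\end{equation}
as well as $\varepsilon(\Lambda)=1$ and $\varepsilon(a)=0$. Hence the matrix $\Lambda$ has the two-sided inverse $S(\Lambda)$. Differentiating $[X^\mu,X^\nu]=i\Theta^{\mu\nu}$ we get
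\begin{equation}
[\La{\mu}{\rho},X^\nu]=[\La{\nu}{\rho},X^\mu]. \label{sym}
\end{equation}
The part of (\ref{sym}) linear in $x$ shows that, for commuting indeterminates $t^\rho$, the elements $(\Lambda t)^\mu=\La{\mu}{\rho}t^\rho$ commute with each other.

Since $\delta$ preserves $\ker\Box$, there is a linear map $\psi$ such that $\Box\,\delta(f)=\psi(\Box f)$ for all $f$ of degree at most three. Put $\Omega=\psi(1)$ and $v^\mu=\psi(x^\mu)$. For $f=x^\mu x^\nu$ we obtain
\begin{equation}
\La{\mu}{\rho}\Lambda^{\nu\rho}=\Omega\,\eta^{\mu\nu}. \label{conf}
\end{equation}
Applying $\Delta$ and $\varepsilon$ we see that $\Omega$ is a group-like element of $H$. It is therefore invertible, and $(\Lambda^{-1})^\rho{}_\lambda=\Lambda_\lambda{}^\rho\,\Omega^{-1}$. For $f=x^\mu x^\nu x^\lambda$ we obtain
\begin{equation}
\eta^{\mu\nu}\Omega X^\lambda+\La{\mu}{\rho}X^\nu\Lambda^{\lambda\rho}+\eta^{\nu\lambda}X^\mu\Omega
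=\eta^{\mu\nu}v^\lambda+\eta^{\mu\lambda}v^\nu+\eta^{\nu\lambda}v^\mu .
\end{equation}
Multiplying from the right by $\Omega^{-1}\Lambda_{\lambda\sigma}$ and renaming an index, we find
\begin{equation}
[\La{\mu}{\rho},X^\nu]=B^\nu\La{\mu}{\rho}+B^\mu\La{\nu}{\rho}+\eta^{\mu\nu}C_\lambda\La{\lambda}{\rho}, \label{key}
\end{equation}
where $B^\mu=v^\mu\Omega^{-1}-X^\mu$ and $C^\mu=(v^\mu-\Omega X^\mu)\Omega^{-1}$ have degree at most one in $x$.

We claim that the entries of $\Lambda$ commute. Let $K^\mu{}_\sigma$ and $L_{\lambda\sigma}$ be the coefficients of $x^\sigma$ in $B^\mu$ and $C_\lambda$. By (\ref{key}),
\begin{equation}
[\La{\mu}{\rho},\La{\nu}{\sigma}]=K^\nu{}_\sigma\La{\mu}{\rho}+K^\mu{}_\sigma\La{\nu}{\rho}+\eta^{\mu\nu}F_{\rho\sigma},
\qquad F_{\rho\sigma}=L_{\lambda\sigma}\La{\lambda}{\rho}. \label{LL}
\end{equation}
Contraction with $p_\mu p_\nu t^\rho t^\sigma$, for null $p\neq0$, gives $(p\cdot Kt)(p\cdot\Lambda t)=0$ in $H[t]$. The second factor can be cancelled. Indeed, $t\mapsto\Lambda t$ defines a coaction $f\mapsto f_{(-1)}\otimes f_{(0)}$ on $\mathbb{C}[t]$. The map $h\otimes f\mapsto hf_{(-1)}\otimes f_{(0)}$ is bijective, with inverse $h\otimes f\mapsto hS(f_{(-1)})\otimes f_{(0)}$, and it turns multiplication by $p\cdot t$ into right multiplication by $p\cdot\Lambda t$. Thus $p\cdot K=0$ for all null $p$, and $K=0$.

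Given $\lambda$, choose $\mu\neq\lambda$. Then $\La{\mu}{\rho}\Lambda^{\lambda\rho}=0$, and the commutator of this equation with $\La{\mu}{\sigma}$ (no sum over $\mu$) gives $F_{\rho\sigma}\Lambda^{\lambda\rho}=0$. Multiplying by $\Omega^{-1}\Lambda_{\lambda\tau}$ and summing over $\lambda$ we get $F=0$, and then $L=0$. This proves the claim and shows that $B^\mu,C^\mu\in H$. Eq.~(\ref{key}) now holds with $a^\nu$ in place of $X^\nu$, and $[X^\mu,X^\nu]=i\Theta^{\mu\nu}$ reduces to
\begin{equation}
[a^\mu,a^\nu]=i\Theta^{\mu\nu}-i\La{\mu}{\rho}\La{\nu}{\sigma}\Theta^{\rho\sigma}. \label{aa}
\end{equation}

Next we show that $B$ and $C$ commute with $\Lambda$. For vectors $p,u$ define a linear operator on $H$ by
\[
M(p,u)h=p_\mu[\La{\mu}{\rho},h](\Lambda^{-1})^\rho{}_\lambda u^\lambda .
\]
These operators commute, because they are built from left and right multiplications by commuting elements. Their common kernel is the commutant of the entries of $\Lambda$. Eq.~(\ref{key}) reads
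\begin{equation}
M(p,u)(r\cdot a)=(p\cdot u)(r\cdot B)+(r\cdot u)(p\cdot B)+(p\cdot r)(u\cdot C). \label{Ma}
\end{equation}
The form $T(q,p,r|w,u)=M(q,w)M(p,u)(r\cdot a)$ is symmetric in $p,r$ and under the exchange $(q,w)\leftrightarrow(p,u)$. Hence it is totally symmetric in $q,p,r$ and symmetric in $w,u$. By (\ref{Ma}), the cubic $s(p;w,u)=T(p,p,p|w,u)$ vanishes together with its gradient in $p$ wherever $p^2=p\cdot u=0$.

This forces $T=0$. Composing with a linear functional, we may take $s$ to be scalar valued. If $u^2\neq0$, the restriction of $p^2$ to $u^\perp$ is a square-free polynomial, since $n\geq3$. The restriction of $s$ is then divisible by $(p^2)^2$, and being cubic it vanishes. If $p^2\neq0$, the non-null vectors span $p^\perp$, so $s=0$ whenever $u$ or $w$ is orthogonal to $p$. Therefore
\[
(p^2)^2\,s(p;w,u)=(p\cdot w)(p\cdot u)\,s(p;p,p)
\]
identically. As $p^2$ is irreducible, $s=(p\cdot w)(p\cdot u)\ell(p)$ with $\ell$ linear. The derivative in a direction $q$ at a null $p\perp u$ is $(p\cdot w)(q\cdot u)\ell(p)$, and it must vanish. So $\ell=0$ and $T=0$. Consequently the right-hand side of (\ref{Ma}) commutes with $\Lambda$ for all $p,r,u$. Taking $p=u\perp r$ and $p=r\perp u$, with $p^2\neq0$, we conclude that $B$ and $C$ do so separately.

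The commutator of (\ref{conf}) with $a^\nu$ now gives
\[
\eta^{\mu\lambda}[\Omega,a^\nu]=\big(2\eta^{\mu\lambda}B^\nu+\eta^{\nu\lambda}(B+C)^\mu+\eta^{\mu\nu}(B+C)^\lambda\big)\Omega .
\]
For $\mu=\nu\neq\lambda$ this says that $C=-B$. Put $b^\mu=iB^\mu$, $D^\mu=-i[a^\mu,\,\cdot\,]$ and
\begin{equation}
\Ga{\mu\nu}{\lambda}(b)=b^\mu\delta^\nu_\lambda+b^\nu\delta^\mu_\lambda-\eta^{\mu\nu}b_\lambda .
\end{equation}
We have found that
\begin{equation}
D^\mu\La{\nu}{\rho}=\Ga{\mu\nu}{\lambda}(b)\La{\lambda}{\rho},\qquad D^\mu\Omega=2b^\mu\Omega. \label{DL}
\end{equation}
By (\ref{aa}), $[D^\kappa,D^\mu]$ annihilates $\Lambda$ and $\Omega$. Thus
\[
D^\kappa D^\mu\Omega^k=(2k\,D^\kappa b^\mu+4k^2b^\mu b^\kappa)\,\Omega^k
\]
is symmetric in $\kappa,\mu$. Taking $k=1,2$ we see that the $b^\mu$ commute and that $D^\kappa b^\mu$ is symmetric. In terms of $\alpha^{\kappa\mu}=D^\kappa b^\mu-b^\kappa b^\mu+\frac12\eta^{\kappa\mu}b^2$, eq.~(\ref{DL}) then gives
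\begin{equation}
[D^\kappa,D^\mu]\La{\nu}{\rho}=\big(\delta^\mu_\lambda\alpha^{\kappa\nu}-\delta^\kappa_\lambda\alpha^{\mu\nu}
-\eta^{\mu\nu}\alpha^\kappa{}_\lambda+\eta^{\kappa\nu}\alpha^\mu{}_\lambda\big)\La{\lambda}{\rho}. \label{curv}
\end{equation}
The bracket must vanish. Contracting $\mu$ with $\lambda$ we get $(n-2)\alpha^{\kappa\nu}+\eta^{\kappa\nu}\alpha^\lambda{}_\lambda=0$, and so $\alpha=0$.

We can now write down the result. The algebra $\CT$ is generated by $\La{\mu}{\nu}$, $a^\mu$, $b^\mu$ and $\Omega^{\pm1}$, with the relations
\begin{equation}
\begin{aligned}
&\La{\mu}{\rho}\Lambda^{\nu\rho}=\Omega\,\eta^{\mu\nu},\\
&[\La{\mu}{\rho},\La{\nu}{\sigma}]=[\La{\mu}{\rho},b^\nu]=[b^\mu,b^\nu]=0,\\
&[a^\mu,\La{\nu}{\rho}]=i\big(b^\mu\La{\nu}{\rho}+b^\nu\La{\mu}{\rho}-\eta^{\mu\nu}b_\lambda\La{\lambda}{\rho}\big),\\
&[a^\mu,b^\nu]=i\big(b^\mu b^\nu-\tfrac12\eta^{\mu\nu}b^2\big),\\
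&[a^\mu,a^\nu]=i\Theta^{\mu\nu}-i\La{\mu}{\rho}\La{\nu}{\sigma}\Theta^{\rho\sigma}.
\end{aligned} \label{alg}
\end{equation}
Its coproduct, counit and antipode are
\begin{equation}
\begin{aligned}
&\Delta\La{\mu}{\nu}=\La{\mu}{\alpha}\otimes\La{\alpha}{\nu}, &&\varepsilon(\La{\mu}{\nu})=\delta^\mu_\nu, &&S(\La{\mu}{\nu})=\Omega^{-1}\Lambda_\nu{}^\mu,\\
&\Delta a^\mu=\La{\mu}{\alpha}\otimes a^\alpha+a^\mu\otimes1, &&\varepsilon(a^\mu)=0, &&S(a^\mu)=-\Omega^{-1}\Lambda_\alpha{}^\mu a^\alpha,\\
&\Delta b^\mu=\La{\mu}{\alpha}\otimes b^\alpha+b^\mu\otimes1, &&\varepsilon(b^\mu)=0, &&S(b^\mu)=-\Omega^{-1}\Lambda_\alpha{}^\mu b^\alpha,
\end{aligned} \label{coalg}
\end{equation}
with $\Omega$ group-like, and the involution is
\begin{equation}
(\La{\mu}{\nu})^*=\La{\mu}{\nu},\qquad (a^\mu)^*=a^\mu,\qquad (b^\mu)^*=b^\mu. \label{star}
\end{equation}
Since $[a^\mu,\Omega]=2ib^\mu\Omega$, the algebra is generated by $\Lambda$, $a$ and $\Omega^{-1}$. The algebra map $\CT\to H$ supplied by our derivation respects the coproduct and counit on these generators, and it is determined by the coaction. Case (a) of (II) will therefore follow once (I) is proved. The same commutator shows that $\Omega=1$ implies $b=0$, and what then remains of (\ref{alg})--(\ref{star}) is the quantum group of \cite{KM,Oe}. The weaker condition $b=0$ gives the twisted Weyl group.

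To prove (I) we first check that the relations (\ref{alg}) do not collapse. Let $\OO$ be the commutative algebra generated by $\Lambda$, $b$, $\Omega^{\pm1}$ subject to (\ref{conf}). With the coproduct (\ref{coalg}) it is the Hopf algebra of polynomial functions on the complex Weyl group, of dimension $n(n-1)/2+1+n$. Define derivations $D^\mu$ of $\OO$ by (\ref{DL}) and by
\[
D^\mu b^\nu=b^\mu b^\nu-\tfrac12\eta^{\mu\nu}b^2=\tfrac12\Ga{\mu\nu}{\lambda}(b)b^\lambda .
\]
They respect (\ref{conf}), because $\Gamma^{\mu\nu\lambda}+\Gamma^{\mu\lambda\nu}=2b^\mu\eta^{\nu\lambda}$. They commute on $\Lambda$ by (\ref{curv}), and on $b$ because
\[
D^\kappa D^\mu b^\nu=2b^\kappa b^\mu b^\nu-\tfrac12b^2(\eta^{\kappa\mu}b^\nu+\eta^{\kappa\nu}b^\mu+\eta^{\mu\nu}b^\kappa)
\]
is totally symmetric. We may thus form the algebra of polynomials over $\OO$ in commuting symbols $\hat D^\mu$ with $[\hat D^\mu,f]=D^\mu f$. Tensor it with two algebras of type (\ref{moyal}), generated by $y^\mu$ and $z^\mu$ with commutators $i\Theta^{\mu\nu}$ and $-i\Theta^{\mu\nu}$ respectively, and put
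\begin{equation}
a^\mu=i\hat D^\mu+y^\mu+\La{\mu}{\rho}z^\rho .
\end{equation}
All the relations (\ref{alg}) hold, the last one because $\Ga{\mu\nu}{\lambda}$ is symmetric in $\mu,\nu$. The ordered monomials in $a$ span $\CT$ over $\OO$, and their leading terms in $\hat D$ show that they are independent. If we filter $\CT$ by the degree in $a$, the associated graded algebra is therefore the polynomial ring $\OO[a]$. This ring has dimension $(n+1)(n+2)/2$ and no nonzero nilpotents, so $\CT$ has none either.

Next, $\Delta$ respects the relations. Denote the coproducts of the generators by primes, and write $b'=b_1+c$ with $b_1=b\otimes1$ and $c^\mu=\La{\mu}{\alpha}\otimes b^\alpha$. On $\OO\otimes\OO$ the operator $-i[a'^\mu,\,\cdot\,]$ is the derivation $D'^\mu=D^\mu\otimes1+\La{\mu}{\alpha}\otimes D^\alpha$. By (\ref{conf}),
\[
\La{\mu}{\alpha}\La{\nu}{\beta}\otimes\Ga{\alpha\beta}{\gamma}(b)=\Ga{\mu\nu}{\lambda}(c)\,(\La{\lambda}{\gamma}\otimes1).
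\]
Moreover $\Ga{\mu\nu}{\lambda}(b_1)c^\lambda$ is bilinear and symmetric in $b_1$ and $c$. Hence
\begin{align*}
D'^\mu\Lambda'^\nu{}_\rho&=\big(\Ga{\mu\nu}{\lambda}(b_1)+\Ga{\mu\nu}{\lambda}(c)\big)\Lambda'^\lambda{}_\rho=\Ga{\mu\nu}{\lambda}(b')\Lambda'^\lambda{}_\rho,\\
D'^\mu b'^\nu&=\tfrac12\Ga{\mu\nu}{\lambda}(b_1)b_1^\lambda+\Ga{\mu\nu}{\lambda}(b_1)c^\lambda+\tfrac12\Ga{\mu\nu}{\lambda}(c)c^\lambda=\tfrac12\Ga{\mu\nu}{\lambda}(b')b'^\lambda .
\end{align*}
In $[a'^\mu,a'^\nu]$ the mixed terms cancel by the symmetry of $\Gamma$, which leaves
\[
[a^\mu,a^\nu]\otimes1+\La{\mu}{\alpha}\La{\nu}{\beta}\otimes[a^\alpha,a^\beta]=i\Theta^{\mu\nu}-i\Lambda'^\mu{}_\rho\Lambda'^\nu{}_\sigma\Theta^{\rho\sigma}.
\]
Coassociativity, the counit axiom and the compatibility with (\ref{star}) are immediate on the generators.

For the antipode we use an argument of Takeuchi \cite{Ta}. Let $S_0$ be any linear extension to $\CT$ of the antipode of $\OO$, and let $\star$ denote convolution. The maps $\varepsilon-\mathrm{id}\star S_0$ and $\varepsilon-S_0\star\mathrm{id}$ vanish on $\OO$. Since $\Delta$ does not raise the total degree in $a$, their $(k+1)$-th convolution powers vanish in degree at most $k$. Geometric series then give a convolution inverse of the identity, and its values on the generators are necessarily those in (\ref{coalg}).

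Formula (\ref{coact}) defines a coaction of $\CT$, because
\[
[X^\mu,X^\nu]=i\La{\mu}{\rho}\La{\nu}{\sigma}\Theta^{\rho\sigma}+\big([a^\mu,\La{\nu}{\rho}]-[a^\nu,\La{\mu}{\rho}]\big)x^\rho+[a^\mu,a^\nu]=i\Theta^{\mu\nu}.
\]
To see that it preserves the wave equation, take a null $p$ and put $\xi=p\cdot X$, $k_\rho=\partial_\rho\xi=p_\mu\La{\mu}{\rho}$ and $\beta=p\cdot b$. By (\ref{alg}), $k_\rho\xi=(\xi-2i\beta)k_\rho$. Hence $k_\rho\xi^jk^\rho=(\xi-2i\beta)^j\,\Omega p^2=0$, and
\begin{equation}
\Box\,\delta\big((p\cdot x)^r\big)=2\sum_{j_1+j_2+j_3=r-2}\xi^{j_1}k_\rho\,\xi^{j_2}k^\rho\,\xi^{j_3}=0 .
\end{equation}
So $\E_0$ is preserved. The higher $\E_k$ are treated below.

Suppose that $\CT$ had a universal $R$-matrix, that is, a coquasitriangular structure. Let $V$ be the comodule spanned by $1,x^\mu$, and let $V_\Omega$ be the one-dimensional comodule defined by $\Omega$. Then $V_\Omega\otimes V$ and $V\otimes V_\Omega$ would be isomorphic, and their matrix coefficients would span the same space. Conjugation by $\Omega$ would thus preserve the linear span of $1$, $\La{\mu}{\nu}$ and $a^\mu$. But $\Omega a^\mu\Omega^{-1}=a^\mu-2ib^\mu$ is not in this span. In particular $\CT$ is not a twist of any classical group, which explains why the method of \cite{KM,Oe} cannot produce it.

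We turn to coactions which are not assumed to be affine. The tool is the following property of solutions.

\medskip\noindent
\emph{If $f\in\E_0$ is nonzero and has degree $d$, then for every $j\geq0$}
\begin{equation}
\E_jf+\E_{j+d-1}=\E_{j+d}. \label{fill}
\end{equation}
Indeed, all derivatives of $f$ are solutions, so the Leibniz rule gives
\[
\Box^k(gf)=\sum_r\binom{k}{r}2^r\,(\partial_{\rho_1}\cdots\partial_{\rho_r}\Box^{k-r}g)\,(\partial^{\rho_1}\cdots\partial^{\rho_r}f).
\]
For $g\in\E_j$ this vanishes if $k=j+d+1$. If $k=j+d$, it is a nonzero multiple of $f_d(\partial)\Box^jg$, where $f_d$ is the leading homogeneous part of $f$. Since $\Box$ is surjective, $\Box^j$ identifies $\E_j/\E_{j-1}$ with $\E_0$. It remains to see that $f_d(\partial):\E_0\to\E_0$ is onto. Its graded transpose is multiplication by $f_d(p)$ in $\mathbb{C}[p]/(p^2)$. This ring is a domain for $n\geq3$, and $f_d\neq0$ in it, because a nonzero harmonic polynomial is not divisible by $p^2$. So the transpose is injective and (\ref{fill}) follows.

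Taking $f=x^1$ in (\ref{fill}) we see that $\E_k$ is spanned by products of one solution and $k$ affine functions. Hence $\CT$ preserves all $\E_k$, and the proof of (I) is complete.

Now let $\delta$ be any coaction which preserves $\E_0$, and suppose that it also preserves a subspace $U$. We claim that
\begin{equation}
\E_k\subset U\subset\E_l,\quad f\in\E_0,\quad \deg f\leq k\quad\Longrightarrow\quad\deg\delta(f)\leq l. \label{deg}
\end{equation}
Write $\delta(f)=\sum h_i\otimes f_i$ with linearly independent $h_i$, so that $f_i\in\E_0$. For $g\in\E_0$,
\[
\sum h_i\otimes gf_i=\big(S(g_{(-1)})\otimes1\big)\,\delta(g_{(0)}f).
\]
The right-hand side lies in $H\otimes U$, because $g_{(0)}f\in\E_k$. Thus $\E_0f_i\subset\E_l$, and (\ref{fill}) gives $\deg f_i\leq l$, as claimed. In case (b) we apply (\ref{deg}) with $U=\E_1$, $k=l=1$ and $f=x^\mu$, and find that the coaction is affine.

For cases (c) and (d), choose a finite-dimensional subcomodule $W\subset\E_0$ containing $1$ and all $x^\mu$. Let $w\in W$ have the maximal degree $N$. For $s\geq N$ let $U_s=\E_0W^s$ be the span of products of one solution and $s$ elements of $W$. This subspace is preserved, and
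\begin{equation}
\E_{(s-N)N}\subset U_s\subset\E_{sN}.
\end{equation}
The second inclusion follows at once from (\ref{fill}). For the first, write $j\leq(s-N)N$ as $j=qN+r$ with $0\leq r<N$. Then $q+r\leq s$, so $\E_0w^q(x^1)^r\subset U_s$, while (\ref{fill}) gives $\E_0w^q(x^1)^r+\E_{j-1}=\E_j$. Induction on $j$ proves the inclusion. Taking $s=\lceil\deg f/N\rceil+N$ in (\ref{deg}) we obtain
\begin{equation}
\deg\delta(f)\leq\deg f+N+N^2\qquad\text{for all nonzero } f\in\E_0. \label{bound}
\end{equation}
Let $p$ be real and null, and suppose that $\delta(p\cdot x)$ has degree at least two. Let $\zeta\in H[t]$ be its leading homogeneous part, written in commuting variables. Applying (\ref{bound}) to $f=(p\cdot x)^k$ we find that $\zeta^k=0$ for large $k$. For a suitable real $t$, the value $\zeta(t)$ is then a nonzero nilpotent element of $H$. This contradicts (c). It also contradicts (d), since in that case $\zeta(t)$ is self-adjoint. As the real null vectors span the whole space, the coaction is affine, and (II) is proved.

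Statement (III) follows. A coaction which commutes with $\Box+m^2$ commutes with $\Box$, so it preserves $\E_0$ and $\E_1$ and factors through $\CT$. Furthermore $\Omega=\psi(1)=\delta(1)=1$ in $H$, so it factors through the twisted Poincar\'e group. Conversely, in that quotient $\Lambda$ commutes with $X$. Therefore $\partial_\rho\delta(f)=\La{\mu}{\rho}\delta(\partial_\mu f)$, and $\Box\,\delta(f)=\delta(\Box f)$.

The meaning of the new parameters $b^\mu$ is seen on plane waves, understood as formal power series. For null $p$ and $D_p=p_\mu D^\mu$ we have $D_pk_\rho=2\beta k_\rho$ and $D_p\beta=\beta^2$. Hence $e^{-i\tau p\cdot a}k_\rho e^{i\tau p\cdot a}=k_\rho(1-\tau\beta)^{-2}$. Integrating the resulting differential equation for $e^{-i\tau p\cdot a}e^{i\tau\xi}$ we get, for every $\Theta$,
\begin{equation}
\delta(e^{ip\cdot x})=e^{ip\cdot a}\exp\Big(\frac{i\,p_\mu\La{\mu}{\rho}x^\rho}{1-p\cdot b}\Big),\qquad p^2=0 .
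\end{equation}
Thus $b^\mu$ parametrizes special conformal transformations of the \emph{momentum}, restricted to the light cone. They change the energy of a massless mode by a M\"obius transformation. They cannot be combined with translations into a classical group acting on $x$, and it is the commutators $[a,\Lambda]$ and $[a,b]$ that make the combination possible.

Two known ideas lie behind this structure. The first is the bicrossproduct construction from a factorized group. It underlies the $\kappa$-Poincar\'e group \cite{MR} as well as the Connes--Moscovici Hopf algebra and its projective versions \cite{HM}. At $\Theta=0$ the relations (\ref{alg}), (\ref{coalg}) are of this type, the group being the conformal group of momentum space. The second is the dual conformal symmetry of planar amplitudes, whose special conformal generator is equivalent to the level-one momentum of a Yangian \cite{DHP}. That generator is known to act multiplicatively on the squares of sums of adjacent momenta \cite{DD}. What we have not found in the literature is the quantum group $\CT$ as a symmetry of the space-time (\ref{moyal}), or the maximality statements (II) and (III).

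Two of our numerical assumptions are sharp, as one sees at $\Theta=0$. In case (a) we used only the solutions of degree at most three, and degree two would not suffice. To see this, take Sweedler's Hopf algebra ($g^2=1$, $e^2=0$, $ge=-eg$) and let $x^1\mapsto g\otimes x^1+e\otimes1$, the other coordinates being fixed. Then (\ref{conf}) holds with $\Omega=1$, so the solutions of degree at most two are preserved, and yet $[a,\Lambda]\neq0$. The condition $n\geq3$ is needed as well. For $n=2$ the solutions are $f_+(x^+)+f_-(x^-)$ in light-cone coordinates. They are preserved by $x^+\mapsto\lambda\otimes x^++a\otimes1$, $x^-\mapsto1\otimes x^-$, with no relation at all between $a$ and the invertible element $\lambda$.

Case (a) of (II) carries over to the other twisted Minkowski spaces, such as those of \cite{LW}, by the argument used in \cite{HN} for Manin's quantum groups. Let $\A_0$ and $\mathcal{C}_0$ be our algebras at $\Theta=0$. Let $\sigma$ be a Hopf 2-cocycle on $\mathcal{C}_0$, for instance one pulled back from the classical Poincar\'e group. The twisted algebra $\A_0^\sigma$ has the same underlying space as $\A_0$, and it is generated by the affine functions. Among the Hopf algebras which coact affinely on it and preserve $\E_0$ there is a universal one, $\mathcal{U}$. It is the quotient of the free Hopf algebra \cite{Ta} on the coefficients in (\ref{coact}) by the Hopf ideal generated by these requirements. Universality gives a map $\pi:\mathcal{U}\to\mathcal{C}_0^\sigma$. The twist of $\mathcal{U}$ by the pull-back of $\sigma^{-1}$ coacts on $\A_0$, so by (II) it receives a map $\phi$ from $\mathcal{C}_0$, and $\pi\phi=\mathrm{id}$ by uniqueness. Twisting back, $\phi$ becomes a Hopf algebra map $\mathcal{C}_0^\sigma\to\mathcal{U}$ compatible with the coactions, and uniqueness gives $\phi\pi=\mathrm{id}$. Hence $\mathcal{U}\cong\mathcal{C}_0^\sigma$.

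Two questions remain open. We have not been able to decide whether (II) holds without any of the conditions (a)--(d). A counterexample would have to be a non-affine coaction of a Hopf algebra with nilpotent elements, and it would still obey (\ref{bound}). Also, our results concern the free field equation. It would be interesting to know which interacting massless theories on the space-time (\ref{moyal}), if any, are invariant under the whole of $\CT$.

\end{document}
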